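\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[The sharp $L^1_k\cap L^p_k$ theory for the Boltzmann equation]{The sharp range of the $L^1_k\cap L^p_k$ theory for the non-cutoff Boltzmann equation in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the global Maxwellian of the non-cutoff Boltzmann equation in $\R^3$ is stable in $(L^1_k\cap L^p_k)L^2_v$ if and only if $p\ge 3/2$. Here $k$ is the Fourier variable dual to $x$. Stability for $p>3/2$ is due to Duan, Sakamoto and Ueda. We obtain global solutions for data that are small only in $(L^1_k\cap L^{3/2,\infty}_k)L^2_v$, with no velocity weight even for soft potentials. If the $L^p_k$ norm of the data is finite, and for soft potentials also one explicit moment, the $L^1_k$ norm decays at the optimal rate $(1+t)^{-\frac32(1-\frac1p)}$. For each $1\le p<3/2$ we construct arbitrarily small data whose solution is global and unbounded in $L^p_kL^2_v$. In particular, the Wiener algebra stability theorem on the torus fails in the whole space. We also treat one space dimension, which had been left open.
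\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the Boltzmann equation without angular cutoff,
\begin{equation*}
\partial_tF+v\cdot\nabla_xF=Q(F,F),\qquad F(0,x,v)=F_0(x,v),
\end{equation*}
for a particle density $F(t,x,v)\ge0$ with $x,v\in\R^3$. With the usual abbreviations $F'=F(v')$, $G_*=G(v_*)$, $G'_*=G(v'_*)$, the collision operator is
\begin{gather*}
Q(G,F)=\int_{\R^3}\int_{\mathbb S^2}B\,(G'_*F'-G_*F)\,d\sigma dv_*,\\
v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma,\qquad v'_*=\frac{v+v_*}2-\frac{|v-v_*|}2\sigma .
\end{gather*}
Let $\theta$ be the angle between $v-v_*$ and $\sigma$. Throughout, $B$ is supported in $0<\theta\le\pi/2$ and
\begin{equation}\label{kernel}
\begin{gathered}
B=|v-v_*|^\gamma b(\cos\theta),\qquad \sin\theta\, b(\cos\theta)\simeq\theta^{-1-2s},\\
0<s<1,\qquad \max\{-3,-\tfrac32-2s\}<\gamma\le1 .
\end{gathered}
\end{equation}
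These are the assumptions of \cite{DSU}. The potential is called hard if $\gamma+2s\ge0$ and soft otherwise.

Put $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$, $M=\mu^{1/2}$ and $F=\mu+Mf$. Then
\begin{equation}\label{BE}
\partial_tf+v\cdot\nabla_xf+Lf=\Gamma(f,f),\qquad f(0)=f_0,
\end{equation}
where $\Gamma(f,g)=M^{-1}Q(Mf,Mg)$ and $Lf=-\Gamma(M,f)-\Gamma(f,M)$. Let $\bP$ be the orthogonal projection of $L^2_v$ onto $\ker L=\operatorname{span}\{M,v_jM,|v|^2M\}$, and let $f^\perp=f-\bP f$.

We need some norms to describe earlier work. We write $\|\cdot\|$ for the norm of $L^2_v$. The dissipation space $D$ of \cite{AMUXY12}, denoted by $L^2_{v,D}$ in \cite{DSU}, has the norm
\[
\|g\|_D^2=\iiint B\,\big\{\mu_*|g'-g|^2+|g_*|^2(M'-M)^2\big\}\,d\sigma dv_*dv,
\]
and $D^*$ is its dual. If $\hat f$ is the Fourier transform of $f$ in $x$ and $X$ is a space of functions of $k$, then $\|f\|_{X_kL^2_v}$ is the $X$ norm of $k\mapsto\|\hat f(k)\|$.

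On the torus, Duan, Liu, Sakamoto and Strain \cite{DLSS} proved that $\mu$ is stable in the Wiener space $L^1_kL^2_v$, with a velocity weight for soft potentials. In the whole space, Duan, Sakamoto and Ueda added a second norm.

\begin{proposition}[\cite{DSU}]\label{prop:DSU}
Let $3/2<p\le\infty$, $0<\beta<\frac32(1-\frac1p)$ and $F_0\ge0$. For hard potentials, if $\|f_0\|_{(L^1_k\cap L^p_k)L^2_v}$ is small, then \eqref{BE} has a unique global solution, and
\[
\|f(t)\|_{L^p_kL^2_v}\le C\|f_0\|_{L^p_kL^2_v},\qquad
\|f(t)\|_{L^1_kL^2_v}\le C(1+t)^{-\beta}\|f_0\|_{(L^1_k\cap L^p_k)L^2_v}.
\]
For soft potentials the same holds with $\la v\ra^jf_0$ in place of $f_0$ in all norms of the data, where $j\to\infty$ as $\beta$ approaches its upper limit.
\end{proposition}

Four questions are raised in \cite[Section 2]{DSU}. Can the loss in the decay rate be removed? Is it enough that the $L^p_k$ norm be bounded, rather than small? Can one do without the $L^p_k$ norm? What happens in one space dimension? We answer the first two affirmatively and extend the theory to the line. For the third, we show that stability cannot hold without an additional norm, and we find the exact range of $p$.

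We now review related work. The perturbative theory without cutoff is due to Gressman and Strain \cite{GS} and to Alexandre, Morimoto, Ukai, Xu and Yang \cite{AMUXY12}. Optimal rates for smooth solutions in the whole space were proved in \cite{Str,SS}. The closest result after \cite{DSU} is that of Cao and Carrapatoso \cite{CC}. For $\gamma+2s>-1$ they removed the weight from the existence statement of Proposition \ref{prop:DSU}, and lowered it to $j>\beta|\gamma+2s|$ in the decay statement. They still require $p>3/2$, smallness of both norms, and $\beta<\frac32(1-\frac1p)$. Perturbations with polynomial tails were treated by Carrapatoso and Gervais \cite{CG}.

With angular cutoff, low frequencies at the Navier--Stokes scaling have been handled in $L^2$-based spaces. Liu, Shou and Xu \cite{LSX} use $\dot B^{1/2}_{2,1}\cap\dot B^{3/2}_{2,1}$ and obtain optimal rates without further smallness. Duan and Ni \cite{DN} use $\dot B^{1/2}_{2,\infty}\cap\dot H^N$, $N\ge3$, for hard spheres. The Fourier transform maps both spaces into the space $L^1\cap L^{3/2,\infty}$ used below.

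The critical theory of Chen, Nguyen and Yang \cite{CNY} concerns local singularities, and its global result assumes fast decay in $x$. For hard spheres, Chen, Shen and Zhang \cite{CSZ} located a stability threshold at $H^1_x$, caused by high frequencies over short times. The threshold found here is caused by low frequencies over long times.

\section{Main results}

Let $\rho(k)=\min\{1,|k|\}$. For a time interval $I$ and $\ell\ge0$, define the function of $k$
\[
\CN^\ell_If(k)=\sup_{t\in I}\|\la v\ra^\ell\hat f(t,k)\|
+\|\la v\ra^\ell\hat f^\perp(k)\|_{L^2(I;D)}
+\rho(k)\|\bP\hat f(k)\|_{L^2(I;L^2_v)} .
\]
We omit $\ell$ if $\ell=0$, and $I$ if $I=[0,\infty)$. Thus $\|\CN f\|_{L^p}$ is equivalent to the sum of the energy and dissipation norms in \cite[(2.2)]{DSU}. A \emph{global solution} is a distributional solution of \eqref{BE} such that $\hat f(\cdot,k)\in C([0,\infty);L^2_v)$ for a.e.\ $k$ and $\CN_{[0,T]}f\in L^1$ for every $T<\infty$. Finally, set
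\[
X=L^1\cap L^{3/2,\infty}(\R^3),\qquad
\|\phi\|_X=\|\phi\|_{L^1}+\sup_{0<|E|<\infty}|E|^{-1/3}\int_E|\phi|\,dk .
\]

\begin{theorem}[Global existence]\label{thm:exist}
Assume \eqref{kernel}. There are $\epsilon_0,C>0$ with the following property. If $F_0\ge0$ and $\|f_0\|_{X_kL^2_v}\le\epsilon_0$, then \eqref{BE} has a unique global solution. It satisfies $F\ge0$, $\|\CN f\|_X\le C\|f_0\|_{X_kL^2_v}$, and
\begin{equation}\label{Lp}
\|\CN f\|_{L^p}\le C\|f_0\|_{L^p_kL^2_v}\qquad\text{for every }1\le p\le\infty .
\end{equation}
If $p<\infty$ and $f_0\in L^p_kL^2_v$, then $\|f(t)\|_{L^p_kL^2_v}\to0$ as $t\to\infty$.
\end{theorem}

In the next statement $\nu=\max\{0,-\gamma-2s\}$, so $\nu=0$ for hard potentials.

\begin{theorem}[Optimal decay]\label{thm:decay}
Let $3/2\le p\le\infty$, $\alpha=\frac32(1-\frac1p)$ and $\ell\ge0$. If $\epsilon_0=\epsilon_0(p,\ell)$ is small enough, the solution of Theorem \ref{thm:exist} satisfies
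\begin{equation}\label{decay}
\begin{split}
\|\la v\ra^\ell f(t)\|_{L^1_kL^2_v}&\le\|\CN^\ell_{[t,\infty)}f\|_{L^1}\\
&\le C(1+t)^{-\alpha}\big(\|\la v\ra^{\ell+\alpha\nu}f_0\|_{L^1_kL^2_v}+\|f_0\|_{L^p_kL^2_v}\big).
\end{split}
\end{equation}
The norms on the right need not be small. Conversely, for all $t,r>0$,
\begin{equation}\label{lower}
\|f(t)\|_{L^1_kL^2_v}\ge\int_{|k|\le r}\|\bP\hat f_0(k)\|\,dk-C\sqrt t\,r^{1+2\alpha}\|f_0\|_{L^p_kL^2_v}.
\end{equation}
\end{theorem}

\begin{theorem}[Instability]\label{thm:inst}
Assume \eqref{kernel}. Let $1\le p<3/2$ and $\epsilon>0$. There is a smooth divergence-free vector field $u_0$ such that the datum $F_0(x,v)=\mu(v-u_0(x))$ satisfies
\[
\|f_0\|_{L^1_kL^2_v}+\|f_0\|_{L^p_kL^2_v}\le\epsilon
\]
and has a unique global solution. This solution satisfies $F\ge0$ and $\sup_{t,x}\|f(t,x)\|\le\epsilon$, but
\[
\limsup_{t\to\infty}\|f(t)\|_{L^p_kL^2_v}=\infty .
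\]
\end{theorem}

Let $p'$ be the conjugate exponent of $p$. For $p\ge3/2$, H\"older's inequality gives
\begin{equation}\label{interp}
\|\phi\|_X\le\|\phi\|_{L^1}+\|\phi\|_{L^1}^{1-p'/3}\|\phi\|_{L^p}^{p'/3}.
\end{equation}
Hence Theorems \ref{thm:exist} and \ref{thm:inst} together say:
\begin{center}
\emph{$\mu$ is Lyapunov stable in $(L^1_k\cap L^p_k)L^2_v$ if and only if $p\ge3/2$.}
\end{center}

\begin{theorem}[One space dimension]\label{thm:1d}
Assume \eqref{kernel}, and let $x\in\R$, $v\in\R^3$. If $F_0\ge0$ and $\|f_0\|_{(L^1_k\cap L^\infty_k)L^2_v}$ is small, then \eqref{BE} has a unique global solution, $F\ge0$, and
\[
\|f(t)\|_{L^1_kL^2_v}\le C(1+t)^{-1/2}\big(\|\la v\ra^{\nu/2}f_0\|_{L^1_kL^2_v}+\|f_0\|_{L^\infty_kL^2_v}\big).
\]
\end{theorem}

We add three remarks. First, by \eqref{interp}, an arbitrarily large $L^p_k$ norm with $p>3/2$ is allowed if the $L^1_k$ norm is correspondingly small.

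Second, \eqref{lower} shows that the rate in \eqref{decay} cannot be improved for any $p$. Given $t\ge1$, take $f_0=\delta\chi(rx)M$, where $\chi\neq0$ is real, $\hat\chi\in C_c^\infty(\{|k|<1\})$, $r=ct^{-1/2}$, and $c,\delta$ are small. Then both sides of \eqref{decay} are comparable to $\delta$. Also, a single datum with $p=\infty$ and $\|\bP\hat f_0\|$ bounded below near $k=0$ has $\|f(t)\|_{L^1_kL^2_v}\gtrsim t^{-3/2}$ for all large $t$. Summing \eqref{decay} over dyadic times recovers the time-weighted estimate \cite[(2.1)]{DSU}.

Third, we do not decide whether \emph{every} small datum has a global, possibly unbounded, solution when $p<3/2$. Such data include flows of arbitrarily large Reynolds number. We also keep the restriction on $\gamma$ in \eqref{kernel}, and we propagate only polynomial weights.

The proofs rest on the following points.
\begin{enumerate}
\item[(a)] We postpone all integration in $k$. The function $\CN f$ obeys a scalar convolution inequality with the Navier--Stokes scaling, which closes in weak $L^{3/2}$ without using time decay. This is modelled on the Fourier methods of \cite{LJS,CK,LL} for fluids. As in \cite{CC}, solutions are found by contraction.
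\item[(b)] In the trilinear estimate, the first argument of $\Gamma$ can carry a negative weight. This lets us treat hard and soft potentials together.
\item[(c)] Decay follows by comparing $[T,\infty)$ with $[2T,\infty)$. We use the frequency splitting of Schonbek \cite{Sch} and a time-velocity splitting as in \cite{SG,Str}.
\item[(d)] For instability, we place many copies of a slow vortex far apart, with coefficients $c_j\in\{0,\pm1\}$. To leading order the datum involves $(c_j)$, whereas convection produces a term involving $(c_j^2)$. The second sequence can have a much larger Fourier--Lebesgue norm. The idea comes from the study of functions operating on Fourier transforms \cite{HKKR}, and we use the Rudin--Shapiro signs \cite{Rud}.
\end{enumerate}

Constants $C,c>0$ may change from line to line. They never depend on $k$ or on the time interval.

\section{Estimates at fixed frequency}

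In this section $w=\la v\ra^\ell$ with $\ell\ge0$. We use the following known inequalities, valid under \eqref{kernel}:
\begin{align}
\|\Gamma(f,g)\|_{D^*}&\le C\|f\|\,\|g\|_D,\label{tri0}\\
(Lg,g)_{L^2_v}&\ge c\|g^\perp\|_D^2,\label{coer}\\
\operatorname{Re}(Lg,w^2g)_{L^2_v}&\ge c\|wg\|_D^2-C\|g\|^2_{L^2(|v|\le C)}.\label{coerw}
\end{align}
The first is \cite[Theorem 1.2]{AMUXY13} and the second is \cite[Proposition 2.1]{AMUXY12}. For the third see \cite{GS} or \cite[Lemma 4.1]{DSU}. The two-sided bounds for $L$ in \cite{AMUXY12,GS} also show that the $D$ norm is equivalent to the norm of \cite{GS}:
\begin{equation}\label{GSnorm}
\|g\|_D^2\simeq\|\la v\ra^{\gamma/2+s}g\|^2+\iint_{d\le1}(\la v\ra\la v'\ra)^{\frac{\gamma+2s+1}2}\frac{|g'-g|^2}{d^{3+2s}}\,dvdv',
\end{equation}
where $d^2=|v-v'|^2+\frac14(|v|^2-|v'|^2)^2$. Since $\int_{d\le C}d^{-1-2s}dv'\lesssim\la v\ra^{-1}$, multiplication by a bounded Lipschitz function is bounded on $D$, and so is any fixed dilation of $v$.

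\subsection{A trilinear estimate with a negative weight}

Weighted trilinear estimates in several forms appear in \cite{GS,AMUXY12}. We deduce the form we need from \eqref{tri0}.

\begin{lemma}\label{lem:tri}
For $\ell\ge0$,
\[
\|w\Gamma(f,g)\|_{D^*}\le C_\ell\|\la v\ra^{-1}f\|\,\|wg\|_D\le C_\ell\min\{\|f\|,\|f\|_D\}\|wg\|_D .
\]
\end{lemma}

\begin{proof}
The second inequality holds because $\gamma/2+s>-3/4$. For the first we may take $f,g,h\in C_c^\infty$. Let $\la\cdot,\cdot\ra$ be the bilinear pairing, and let unmarked integrals be taken in $d\sigma dv_*dv$. Then, as a principal value,
\begin{equation}\label{weak}
\la\Gamma(f,g),h\ra=\int Bf_*g\,(M'_*h'-M_*h).
\end{equation}

\medskip\noindent\textbf{Step 1: A remainder without singularity.}
Fix $c>0$ and put $\zeta=\min\{1,|v-v'|^2\}e^{-c|v'_*|^2}$. We claim that
\begin{equation}\label{rem}
\int B\zeta\,|f_*gh'|\lesssim\|\la v\ra^{-1}f\|\,\|\la v\ra^{\gamma/2+s}g\|\,\|\la v\ra^{\gamma/2+s}h\|.
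\end{equation}
Let $r=|v-v_*|$ and $\omega=1+r^{-1}$. We have $|v-v'|=r\sin(\theta/2)$ and
\[
\int_{\mathbb S^2} b\min\{1,r^2\theta^2\}\,d\sigma\lesssim\min\{r^2,r^{2s}\}.
\]
Since $\gamma+1>-3$, the pre-post collisional change of variables gives $\int B\zeta\omega|h'|^2\lesssim\|\la v\ra^{\gamma/2+s}h\|^2$. By the Cauchy--Schwarz inequality, \eqref{rem} therefore follows from
\[
K:=\omega^{-1}\int_{\mathbb S^2}B\zeta\,d\sigma\lesssim\la v\ra^{\gamma+2s}\la v_*\ra^{-2}.
\]
If $r\le1$, then $K\lesssim r^{\gamma+3}e^{-c'(|v|^2+|v_*|^2)}$, which suffices. If $r\ge1$, use $z=v'_*$ as the variable. It ranges over half of the sphere with diameter $[v,v_*]$. On this set $d\sigma=4r^{-2}dS(z)$, $|z-v_*|=|v-v'|\simeq r\theta$, and $|z-v|=r\cos(\theta/2)\simeq r$. Peetre's inequality now gives
\begin{align*}
K&\lesssim\int\la z-v\ra^{\gamma+2s}\la z-v_*\ra^{-2}|z-v_*|^{-2s}e^{-c|z|^2}dS(z)\\
&\lesssim\la v\ra^{\gamma+2s}\la v_*\ra^{-2}\int|z-v_*|^{-2s}e^{-c|z|^2/2}dS(z).
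\end{align*}
The last integral is uniformly bounded, because $s<1$ and any sphere meets a ball of radius $a$ in area $O(a^2)$.

\medskip\noindent\textbf{Step 2: The case $\ell=0$.}
Define $\Gamma_\beta$ by \eqref{weak} with $M^\beta$ in place of $M$. The dilation $v\mapsto\sqrt\beta v$ turns $\Gamma_\beta$ into a constant multiple of $\Gamma$, so $\Gamma_\beta$ satisfies \eqref{tri0}. Let $m=M^{1/3}$. The identity $y^3=2xy^2-x^2y+y(y-x)^2$, with $x=m_*$ and $y=m'_*$, yields
\[
\la\Gamma(f,g),h\ra=2\la\Gamma_{2/3}(mf,g),h\ra-\la\Gamma_{1/3}(m^2f,g),h\ra+\int Bf_*gh'\,m'_*(m'_*-m_*)^2 .
\]
Apply \eqref{tri0} to the first two terms and \eqref{rem} to the third.

\medskip\noindent\textbf{Step 3: The case $\ell>0$.}
Put $J(z)=\la\Gamma(f,w^{-z}g),w^zh\ra$ and $y=\log(w'/w)$. By \eqref{weak},
\[
J(1)=J(0)+\frac{J(i)-J(-i)}{2i}+\int Bf_*gh'M'_*\,(e^y-1-\sin y).
\]
The functions $w^{\pm i}$ are bounded and Lipschitz, so Step 2 bounds $J(0)$ and $J(\pm i)$. Moreover $|y|\le\ell|v-v'|$, and $e^y\lesssim\la v'_*\ra^\ell$ because $|v'-v'_*|=r\le\sqrt2|v-v'_*|$. Hence
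\[
|e^y-1-\sin y|\lesssim\min\{1,|v-v'|^2\}\la v'_*\ra^\ell,
\]
and \eqref{rem} applies to the integral. Thus $|J(1)|\lesssim\|\la v\ra^{-1}f\|\|g\|_D\|h\|_D$. Replacing $g$ by $wg$ finishes the proof.
\end{proof}

\subsection{Linear estimates}

The next lemma is essentially known; compare \cite{Str,DSU,CC}. Here $k$ is fixed, and $\CN_I^\ell g$ is defined with $g$ in place of $\hat f(k)$.

\begin{lemma}\label{lem:lin}
Let $I$ have left endpoint $t_0$, and let $g_0\in L^2_v$, $h\in L^2(I;D^*)$. The problem
\begin{equation}\label{lin}
\partial_tg+iv\cdot k\,g+Lg=h,\qquad g(t_0)=g_0,
\end{equation}
has a unique solution in $C(I;L^2_v)\cap L^2_{\rm loc}(I;D)$. If $|I|\le1$, then
\begin{equation}\label{linloc}
\sup_I\|g\|+\|g\|_{L^2(I;D)}\le C\big(\|g_0\|+\|h\|_{L^2(I;D^*)}\big).
\end{equation}
If $\bP h=0$, then for every $I$,
\begin{equation}\label{linest}
\CN^\ell_Ig\le C_\ell\big(\|wg_0\|+\|wh\|_{L^2(I;D^*)}\big).
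\end{equation}
If in addition $I$ is unbounded and $k\ne0$, then $\|g(t)\|\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Truncate $v\cdot k$ to a bounded real function. By Lemma \ref{lem:tri} and \eqref{coerw}, Lions' theorem gives a solution, which lies in the weighted spaces if the data do. The transport term does not contribute to the energy identity, so the truncation can be removed. Every solution in the stated class satisfies that identity, as one sees by multiplying it by a cutoff $\chi(v/n)$ and letting $n\to\infty$. With \eqref{coer} we obtain
\[
\tfrac12\tfrac d{dt}\|g\|^2+c\|g^\perp\|_D^2\le|(h,g)_{L^2_v}|.
\]
This gives uniqueness and \eqref{linloc}. If $\bP h=0$, it also bounds the first two terms of $\CN_Ig$. The third is bounded by the macroscopic estimate
\[
\rho(k)\|\bP g\|_{L^2(I;L^2_v)}\le C\big(\sup_I\|g\|+\|g^\perp\|_{L^2(I;D)}+\|h\|_{L^2(I;D^*)}\big),
\]
which is proved for each fixed $k$ in \cite[Section 5.3]{DSU}. This proves \eqref{linest} for $\ell=0$.

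Let $\ell>0$. If $|k|\ge1$, test \eqref{lin} with $w^2g$ and use \eqref{coerw}. The time integral of the local term is at most $C(\CN_Ig)^2$. If $|k|\le1$, note that $g^\perp$ solves \eqref{lin} with source $h+h_1$, where
\[
h_1=\bP(iv\cdot k\,g)-iv\cdot k\,\bP g,\qquad\|wh_1\|_{L^2(I;D^*)}\le C\CN_Ig,
\]
and test with $w^2g^\perp$. In both cases \eqref{linest} follows.

For the last assertion we may assume, by density, that the right side of \eqref{linest} is finite for $\ell=1$. Then $\|\la v\ra g(t)\|$ is bounded and $\|g\|_D\in L^2(I)$, so $\|g(t_n)\|\to0$ for some $t_n\to\infty$. Now apply \eqref{linest} on $[t_n,\infty)$.
\end{proof}

\subsection{Bilinear estimates}

For $\phi,\psi\ge0$ set
\[
\CK(\phi,\psi)(k)=\int\frac{\phi(\xi)\psi(k-\xi)}{\max\{\rho(\xi),\rho(k-\xi)\}}\,d\xi .
\]

\begin{lemma}\label{lem:bil}
For every interval $I$ we have, pointwise in $k$,
\[
\|w\widehat{\Gamma(f,g)}\|_{L^2(I;D^*)}\le C_\ell\,\CN_If*\CN^\ell_Ig+C_\ell\,\CK(\CN_I\bP f,\CN_I\bP g).
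\]
The last term arises only from $\Gamma(\bP f,\bP g)$, and it may be replaced by $C_\ell|I|^{1/2}\CN_If*\CN_Ig$.
\end{lemma}

\begin{proof}
Write $\Gamma(f,g)=\Gamma(f,g^\perp)+\Gamma(f^\perp,\bP g)+\Gamma(\bP f,\bP g)$. With $\hat f$ evaluated at $\xi$ and $\hat g$ at $k-\xi$, Lemma \ref{lem:tri} gives
\[
\|w\Gamma(\hat f,\hat g)\|_{D^*}\lesssim\|\hat f\|\|w\hat g^\perp\|_D+\|\hat f^\perp\|_D\|\hat g\|+\|\bP\hat f\|\|\bP\hat g\| .
\]
Take the $L^2(I)$ norm. In the last product, put the factor of higher frequency in $L^2(I)$ and the other in $L^\infty(I)$, or else put both in $L^\infty(I)$. Then integrate in $\xi$.
\end{proof}

Let $Sf_0$ be the solution of the linearized equation with datum $f_0$. Let $\CB(f,g)$ be the solution with zero datum and source
\[
\Gamma_{\rm sym}(f,g)=\tfrac12\big(\Gamma(f,g)+\Gamma(g,f)\big).
\]
Then \eqref{BE} reads $f=Sf_0+\CB(f,f)$. Since $\bP\Gamma_{\rm sym}=0$, Lemmas \ref{lem:lin} and \ref{lem:bil} give
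\begin{gather}
\CN Sf_0\le C\|\hat f_0\|,\qquad \CN\CB(f,g)\le C\CK(\CN f,\CN g),\label{Bglob}\\
\CN_{[0,t]}\CB(f,g)\le C\sqrt{1+t}\;\CN_{[0,t]}f*\CN_{[0,t]}g.\label{Bloc}
\end{gather}

\begin{lemma}\label{lem:K}
With a constant independent of $p\in[1,\infty]$,
\[
\|\CK(\phi,\psi)\|_X\le C\|\phi\|_X\|\psi\|_X,\qquad\|\CK(\phi,\phi)\|_{L^p}\le C\|\phi\|_X\|\phi\|_{L^p}.
\]
\end{lemma}

\begin{proof}
Put $\tilde\phi=|k|^{-1/2}\phi$. Then $\CK(\phi,\psi)\le\phi*\psi+\tilde\phi*\tilde\psi$, and Young's inequality handles $\phi*\psi$. For the other term we use the H\"older and Young inequalities in Lorentz spaces \cite{ON}. Since $|k|^{-1/2}\in L^{6,\infty}$, we have $\|\tilde\phi\|_{L^1\cap L^{6/5,\infty}}\lesssim\|\phi\|_X$. The first estimate follows from $L^{6/5,\infty}*L^{6/5,\infty}\subset L^{3/2,\infty}$.

If $4/3\le p\le2$, let $1/r=1/p+1/6$. Then $\|\tilde\phi\|_{L^{r,p}}\lesssim\|\phi\|_{L^p}$ and $L^{r,p}*L^{6/5,\infty}\subset L^p$, uniformly in this range.

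For the remaining $p$, let $2/r=1+1/p$ and $\beta=1-\frac3{2p}$, so that $|\beta|\ge1/8$. Put $a_1=\|\phi\|_X$ and $a_2=\|\phi\|_{L^p}$. The symmetric decreasing rearrangement of $\phi$ is at most $C\min\{a_1|k|^{-2},a_2|k|^{-3/p}\}$. By the Hardy--Littlewood rearrangement inequality,
\[
\|\tilde\phi\|_{L^r}^r\lesssim\int_0^\infty\min\{a_1y^{-\beta},a_2y^\beta\}^r\,\frac{dy}y=\frac2{|\beta|r}(a_1a_2)^{r/2}.
\]
Therefore $\|\tilde\phi*\tilde\phi\|_{L^p}\le\|\tilde\phi\|_{L^r}^2\lesssim a_1a_2$.
\end{proof}

\section{Global existence and time decay}

\subsection{Existence in the critical space}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
By \eqref{Bglob} and Lemma \ref{lem:K}, $\CB$ is a bounded bilinear map for the complete norm $\|\CN f\|_X$. If $\epsilon_0$ is small, the iterates $f^{(0)}=0$, $f^{(n+1)}=Sf_0+\CB(f^{(n)},f^{(n)})$ converge in this norm to a solution $f$, and $\|\CN f^{(n)}\|_X\le C\|f_0\|_{X_kL^2_v}$. The second estimate of Lemma \ref{lem:K} gives
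\[
\|\CN f^{(n+1)}\|_{L^p}\le C\|f_0\|_{L^p_kL^2_v}+C\epsilon_0\|\CN f^{(n)}\|_{L^p}.
\]
Induction and Fatou's lemma yield \eqref{Lp}. By Lemma \ref{lem:lin}, $\|\hat f(t,k)\|\to0$ for a.e.\ $k$, so convergence in $L^p_k$ follows by dominated convergence. Uniqueness and non-negativity are proved in the Appendix.
\end{proof}

\subsection{Optimal decay}

\begin{proof}[Proof of Theorem \ref{thm:decay}]
For $j\in\{\ell,\ell+\alpha\nu\}$, the same iterates satisfy
\[
\|\CN^jf^{(n+1)}\|_{L^1}\le C_j\|\la v\ra^jf_0\|_{L^1_kL^2_v}+C_j\epsilon_0\|\CN^jf^{(n)}\|_{L^1}
\]
by Lemmas \ref{lem:lin}--\ref{lem:K}. Hence $\|\CN^jf\|_{L^1}+\|\CN f\|_{L^p}\le CE_0$, where $E_0$ is the sum of the two norms of the data in \eqref{decay}.

Put $w=\la v\ra^\ell$ and $\phi_T=\CN^\ell_{[T,\infty)}f$. Apply \eqref{linest} and Lemma \ref{lem:bil} on $[t,\infty)$, and average over $t\in J=[T,2T]$. This gives
\[
\phi_{2T}\le CT^{-1/2}\big(\|\bP\hat f\|_{L^2(J;L^2_v)}+\|w\hat f^\perp\|_{L^2(J;L^2_v)}\big)+\psi_T,
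\]
where $\|\psi_T\|_{L^1}\le C\epsilon_0\|\phi_T\|_{L^1}$ by Lemma \ref{lem:K} with $p=1$.

Let $R\ge1$ and $\Lambda=T/R^2\ge1$. If $|k|\ge\Lambda^{-1/2}$, then $\rho(k)\sqrt T\ge R$. Therefore
\[
T^{-1/2}\|\bP\hat f\|_{L^2(J;L^2_v)}\le R^{-1}\phi_T+\mathbf 1_{|k|\le\Lambda^{-1/2}}\,\CN\bP f .
\]
By H\"older's inequality the last term has $L^1$ norm at most $C\Lambda^{-\alpha}E_0$. For the microscopic part, we separate the regions $\la v\ra^\nu\le\Lambda$ and $\la v\ra^\nu>\Lambda$ and find
\[
\|w\hat f^\perp\|\le C\Lambda^{1/2}\|w\hat f^\perp\|_D+C\Lambda^{-\alpha}\|\la v\ra^{\ell+\alpha\nu}\hat f\| .
\]
Thus $T^{-1/2}\|w\hat f^\perp\|_{L^2(J;L^2_v)}\le CR^{-1}\phi_T+C\Lambda^{-\alpha}\CN^{\ell+\alpha\nu}f$. Altogether,
\[
\|\phi_{2T}\|_{L^1}\le C(R^{-1}+\epsilon_0)\|\phi_T\|_{L^1}+CR^{2\alpha}T^{-\alpha}E_0\qquad(T\ge R^2).
\]
Fix $R$ and $\epsilon_0$ so that $C(R^{-1}+\epsilon_0)\le1/4$. Since $2^\alpha<4$, iteration bounds $T^\alpha\|\phi_T\|_{L^1}$ by $CE_0$ along $T=2^nR^2$. As $\phi_T$ decreases in $T$, this proves \eqref{decay}.

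For the lower bound we use the conservation laws
\[
\partial_t\bP\hat f+i\bP(v\cdot k)\bP\hat f=-i\bP(v\cdot k\,\hat f^\perp).
\]
The operator $\bP(v\cdot k)\bP$ is self-adjoint, so $\|\bP\hat f(t,k)\|\ge\|\bP\hat f_0(k)\|-C|k|\sqrt t\,\CN f(k)$. Integrating over $|k|\le r$ and using \eqref{Lp} gives \eqref{lower}.
\end{proof}

\subsection{One space dimension}

\begin{proof}[Proof of Theorem \ref{thm:1d}]
Lemmas \ref{lem:lin} and \ref{lem:bil} and the Appendix apply with $k\in\R$. We show that $\CB$ is bounded for the norm
\[
\|\CN f\|_{L^1\cap L^2}+\|\CN\bP f\|_{L^\infty};
\]
existence then follows by contraction. By Lemma \ref{lem:bil}, $\CN(\CB(f,g)-\CB(\bP f,\bP g))\le C\CN f*\CN g$, which is bounded in $L^1\cap L^\infty$. Put $\phi=\CN\bP f$ and $\psi=\CN\bP g$. Then
\[
\CN\CB(\bP f,\bP g)\le C(\rho^{-1/2}\phi)*(\rho^{-1/2}\psi).
\]
This is bounded in $L^1\cap L^2$, since both factors are bounded in $L^1\cap L^{4/3}$. It remains to bound $\CN\bP\CB(\bP f,\bP g)$ in $L^\infty$.

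If $\varphi$ is a collision invariant, then $Q(\mu e^{\delta\varphi},\mu e^{\delta\varphi})=0$ for small $\delta$. At order $\delta^2$ this gives the classical identity $2\Gamma(M\varphi,M\varphi)=L(M\varphi^2)$ of \cite{BGL}. Hence $\Gamma_{\rm sym}(\bP\hat f(\xi),\bP\hat g(k-\xi))$ is a finite sum of terms $a(t)Le$, where $e$ is a fixed Schwartz function and
\[
\|a\|_{L^1_t}\le\frac{C\phi(\xi)\psi(k-\xi)}{\rho(\xi)\rho(k-\xi)} .
\]
Let $S_k(t)$ be the semigroup of \eqref{lin}. Computing $\partial_t\bP S_k(t)e$ in two ways gives
\[
\bP S_k(t)Le=ik\,\bP\big(v_1S_k(t)e-S_k(t)(v_1e)\big).
\]
So $\CN\bP S_kLe\le C|k|$ by \eqref{linest}. Young's inequality in $t$, together with the bound from the proof of Lemma \ref{lem:bil}, now shows that $\CN\bP\CB(\bP f,\bP g)(k)$ is at most
\[
C\int\min\Big\{\frac1{\max\{\rho(\xi),\rho(k-\xi)\}},\frac{|k|}{\rho(\xi)\rho(k-\xi)}\Big\}\phi(\xi)\psi(k-\xi)\,d\xi .
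\]
Where $\max\{|\xi|,|k-\xi|\}\ge1$ the kernel is at most $1$. Elsewhere it is at most $2/|k|$ for $|\xi|\le2|k|$, and at most $2|k|/\xi^2$ for $|\xi|>2|k|$. The integral is therefore bounded by $C\|\phi\|_{L^1\cap L^\infty}\|\psi\|_{L^\infty}$, as required.

Finally, on the line,
\[
\|\CK(\phi,\phi)\|_{L^1}\le2\int\frac{\phi(\xi)}{\rho(\xi)}\int_{|\xi'|\le|\xi|}\phi(\xi')\,d\xi'd\xi\le C\|\phi\|_{L^1\cap L^\infty}\|\phi\|_{L^1}.
\]
With this in place of Lemma \ref{lem:K}, the proof of \eqref{decay} applies with $\ell=0$ and $\alpha=1/2$. Indeed, its low-frequency term involves only $\CN\bP f\in L^\infty$.
\end{proof}

\section{Instability for $p<3/2$}

Fix $1\le p<3/2$ and put $\vartheta=1-3/p'\in(0,1]$.

\subsection{A single vortex}

Choose a divergence-free $U\in C_c^\infty(\R^3;\R^3)$ equal to $(x_2,x_3,0)$ near the origin, by cutting off a vector potential. Near the origin $\operatorname{div}(U\otimes U)=(x_3,0,0)$, which has nonzero curl. Hence there is a closed ball $O\subset\R^3\setminus\{0\}$ such that
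\begin{equation}\label{nondeg}
\big|\xi\times\big(\widehat{U\otimes U}(\xi)\xi\big)\big|\ge c\qquad(\xi\in O).
\end{equation}
For $0<\eta,\kappa\le1$ define
\begin{gather*}
A=\eta\kappa,\qquad u(x)=AU(\kappa x),\qquad f_0^\pm=M^{-1}\big(\mu(v\mp u)-\mu\big),\\
\Phi(k)=\kappa^{-3}\la k/\kappa\ra^{-6}.
\end{gather*}
Then $\|\Phi\|_{L^q}\simeq\kappa^{-3/q'}$ and $\|\la k\ra^2\rho^{-1}\Phi\|_{L^1}\le C/\kappa$. Since one of $|\xi|$, $|k-\xi|$ is at least $|k|/2$, we also have
\begin{equation}\label{Phi}
\Phi*\Phi\le C\Phi,\qquad\CK(\Phi,\Phi)\le C\kappa^{-1}\Phi .
\end{equation}
The next lemma says that the solution map fails to be odd, uniformly as $\kappa\to0$.

\begin{lemma}\label{lem:block}
There are $\eta_0,\tau\in(0,1)$ such that, for $\eta\le\eta_0$ and $\kappa\le\tau$, the data $f_0^\pm$ have global solutions $f^\pm$. With $f^e=\frac12(f^++f^-)$ and $T=\tau^2\kappa^{-2}$,
\begin{gather}
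\CN f^\pm\le CA\Phi,\qquad\CN_{[0,t]}f^e\le CA^2\sqrt{1+t}\,\Phi\quad(t\ge0),\label{blockup}\\
\|f^e(T)\|_{L^p_kL^2_v}\ge c\eta^2\kappa^\vartheta.\label{blocklow}
\end{gather}
The constants do not depend on $\eta$ or $\kappa$.
\end{lemma}

\begin{proof}
Write $f_0^\pm=\pm(u\cdot v)M+r^\pm$. As functions of $(\kappa x,v)$, the families $A^{-1}(u\cdot v)M$ and $A^{-2}r^\pm$ are bounded in the Schwartz class. Their Fourier transforms are thus $O(\Phi)$ in each velocity norm used below, and each $x$-derivative contributes a factor $\kappa$.

By \eqref{Bglob} and \eqref{Phi}, $\CB$ has norm at most $C/\kappa$ for the norm $\|\Phi^{-1}\CN f\|_{L^\infty}$. Since $A/\kappa=\eta$ is small, contraction gives $f^\pm$ and the first bound in \eqref{blockup}. The second follows from \eqref{Bloc} and
\[
2f^e=S(r^++r^-)+\CB(f^+,f^+)+\CB(f^-,f^-).
\]

Let $I=[0,T]$. Until $\tau$ is fixed, constants are independent of $\tau$. Note that $T\ge1$, $\kappa\sqrt T=\tau$ and $A\sqrt T=\eta\tau$. Viewed as functions constant in time, the data therefore satisfy $\CN_If_0^\pm\le CA\Phi$. Since $\mu(v\mp u)$ is a local Maxwellian, $Lf_0^\pm=\Gamma(f_0^\pm,f_0^\pm)$. Consequently $g^\pm=f^\pm-f_0^\pm$ satisfies
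\[
g^\pm=\pm g_1+g_2^\pm+\CB(f^\pm+f_0^\pm,g^\pm),
\]
where $g_1$ and $g_2^\pm$ solve the linearized equation with zero data and sources $-v\cdot\nabla_x(u\cdot v)M$ and $-v\cdot\nabla_xr^\pm$.

The first source is orthogonal to $\ker L$, because $\operatorname{div}u=0$. We apply \eqref{linest} to it directly. For the second we use Duhamel's formula and \eqref{linest} with $h=0$. This gives
\[
\CN_Ig_1\le C\sqrt T\kappa A\Phi=C\tau A\Phi,\qquad\CN_Ig_2^\pm\le CT\kappa A^2\Phi=C\eta\tau^2A\Phi .
\]
By \eqref{Bloc}, the map $\CB(f^\pm+f_0^\pm,\cdot)$ has norm at most $C\eta\tau$ for $\|\Phi^{-1}\CN_Ig\|_{L^\infty}$. Hence $\CN_Ig^\pm\le C\tau A\Phi$ if $\eta_0$ is small. In $g^e=\frac12(g^++g^-)$ the term $g_1$ cancels, so
\begin{equation}\label{ge}
\CN_Ig^e\le C\eta\tau^2A\Phi .
\end{equation}

Consider the momentum $\mathbf m=\int vMf^e\,dv$, which vanishes at $t=0$. It satisfies $\partial_t\mathbf m+\operatorname{div}\int v\otimes v\,Mf^e\,dv=0$, and $\int v\otimes v\,Mf_0^\pm\,dv=u\otimes u$. Taking the curl removes multiples of the identity matrix from the flux. Thus
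\[
ik\times\hat{\mathbf m}(T)=T\,k\times(\widehat{u\otimes u}\,k)+\int_0^Tk\times(\Theta k)\,dt,\qquad
\Theta=\int\Big(v\otimes v-\frac{|v|^2}3\mathrm{Id}\Big)M\hat g^e\,dv .
\]
The matrix $\Theta$ depends only on $(\hat g^e)^\perp$, so $\int_0^T|\Theta|\,dt\le C\sqrt T\,\CN_Ig^e$. For $k\in\kappa O$, \eqref{nondeg} and \eqref{ge} now give
\[
\|\hat f^e(T,k)\|\ge|\hat{\mathbf m}(T,k)|\ge(c-C\tau)\,\eta\tau^2A\kappa^{-3}.
\]
Fix $\tau$ with $C\tau\le c/2$ and take the $L^p$ norm over $\kappa O$ to obtain \eqref{blocklow}.
\end{proof}

\subsection{Distant vortices}

The superposition will become large in $L^p_k$, so we control it in a norm that is local in $x$. Let $E=C_0([0,\infty);L^2_v)\cap L^2(0,\infty;D)$. Let $\CY$ be the Banach space of functions $g$ with $\hat g(\cdot,k)\in E$ for a.e.\ $k$ and
\[
\|g\|_\CY=\|\la k\ra^2\CN g\|_{L^2}<\infty .
\]
H\"older's inequality gives $\|\CN g\|_{L^1\cap L^2}\le C\|g\|_\CY$. With $\Omega$ ranging over the unit cubes of $\R^3_x$, put
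\[
\|f\|_\CZ=\Big\|\sup_\Omega\|f\|_{H^2(\Omega;L^2_v)}\Big\|_{L^\infty(0,\infty)}+\Big\|\sup_\Omega\|f\|_{H^2(\Omega;D)}\Big\|_{L^2(0,\infty)} .
\]

\begin{lemma}\label{lem:YZ}
\begin{enumerate}
\item[(i)] $\|g\|_\CZ\le C\|g\|_\CY$. The solutions of Lemma \ref{lem:block} belong to $\CY$, and $\|f^\pm\|_\CZ\le C\eta$.
\item[(ii)] $\|\CB(f,g)\|_\CY\le C\|f\|_\CZ\|g\|_\CY$.
\item[(iii)] If $f,g\in\CY$, then $\|\CB(f,g(\cdot-y))\|_\CY\to0$ as the spatial shift $y$ tends to infinity.
\item[(iv)] A sum of a given finite number of translates of $f^+$ and $f^-$ has $\CZ$ norm at most $C\eta$ once the shifts are far enough apart. Here $C$ is independent of the number of terms.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $\|\hat f(k)\|_E\le C\rho^{-1}\CN f(k)$. Bound the $H^2(\Omega)$ norm by the $W^{2,\infty}(\R^3)$ norm or by the $H^2(\R^3)$ norm. Minkowski's inequality and Plancherel's theorem give, respectively,
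\[
\|f\|_\CZ\le C\|\la k\ra^2\rho^{-1}\CN f\|_{L^q}\qquad(q=1,2).
\]
For $g\in\CY$ use $q=1$ on $|k|\le1$, where $\rho^{-1}$ is square integrable, and $q=2$ on $|k|>1$. For $f^\pm$ use $q=1$ and \eqref{blockup}. That $f^\pm\in\CY$ follows from \eqref{blockup} and Lemma \ref{lem:lin}.

(ii) Lemma \ref{lem:tri} and the product rule in $H^2(\Omega)$ give
\[
\|\Gamma_{\rm sym}(f,g)\|_{H^2(\Omega;D^*)}\lesssim\|f\|_{H^2(\Omega;L^2_v)}\|g^\perp\|_{H^2(\Omega;D)}+\|f\|_{H^2(\Omega;D)}\|g\|_{H^2(\Omega;L^2_v)} .
\]
Square, sum over a tiling by unit cubes, and integrate in time. This bounds the source in $L^2_tH^2_xD^*$ by $C\|f\|_\CZ\|g\|_\CY$. Now apply Lemma \ref{lem:lin} and Plancherel's theorem.

(iii), (iv) Removing a neighbourhood of $k=0$ shows that $H^2(\R^3_x;E)$ is dense in $\CY$. Hence so are the functions with compact support in $x$. For such functions and large shifts, the source in (iii) vanishes, and each unit cube meets at most one support in (iv). The general case follows by approximation, using (i) and (ii).
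\end{proof}

\subsection{The choice of signs}

\begin{proof}[Proof of Theorem \ref{thm:inst}]
We may assume that $\epsilon$ is small, and it suffices to prove the smallness assertions with $C\epsilon$ in place of $\epsilon$.

\medskip\noindent\textbf{Step 1: Two trigonometric polynomials.}
On tori we use normalized measure. Let $n$ be a large power of $2$. By \cite{Rud} there are signs $\varsigma_1,\dots,\varsigma_n$ such that $a(y)=\sum_{j=1}^n\varsigma_je^{-ijy}$ satisfies $\|a\|_{L^\infty}\le\sqrt{2n}$. Since $\|a\|_{L^2}^2=n$, we have $\|a\|_{L^1}\ge\sqrt{n/2}$. The Dirichlet kernel $a_0(y)=\sum_{j=1}^ne^{-ijy}$ satisfies $\|a_0\|_{L^{3/2}}\le Cn^{1/3}$.

Put $c_{jl}=\frac12(\varsigma_j+\varsigma_l)\in\{0,\pm1\}$, so that $c_{jl}^2=\frac12(1+\varsigma_j\varsigma_l)$. The polynomials on $\mathbb T^2$ with coefficients $c_{jl}$ and $c_{jl}^2$ are
\[
\Pi_1=\tfrac12(a\otimes a_0+a_0\otimes a),\qquad\Pi_2=\tfrac12(a_0\otimes a_0+a\otimes a).
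\]
For $1\le q\le3/2$ and $n$ large it follows that
\begin{equation}\label{Pi}
\|\Pi_1\|_{L^q}\le Cn^{5/6},\qquad n/8\le\|\Pi_2\|_{L^q}\le n .
\end{equation}

\medskip\noindent\textbf{Step 2: One cluster.}
Given $\eta\le\eta_0$, define $\kappa$ by $\kappa^\vartheta=n^{-5/6}$. Because $0<\vartheta\le1$, we have $\kappa\le n^{-5/6}\le\tau$ for $n$ large. This is where $p<3/2$ is essential. With $f^o=\frac12(f^+-f^-)$, let
\[
W(t,x,v)=\sum_{j,l=1}^n\big(c_{jl}f^o+c_{jl}^2f^e\big)\big(t,x-R(j,l,0),v\big).
\]
Each nonzero summand is a translate of $f^+$ or $f^-$, and we call it a block. On the Fourier side,
\[
\hat W=\Pi_1(Rk_1,Rk_2)\hat f^o+\Pi_2(Rk_1,Rk_2)\hat f^e .
\]
Rapidly oscillating periodic functions converge weakly to their mean. So for $\phi\in L^q(\R^3)$, $q<\infty$, and $\Pi\in\{\Pi_1,\Pi_2\}$,
\[
\|\Pi(Rk_1,Rk_2)\phi\|_{L^q}\to\|\Pi\|_{L^q}\|\phi\|_{L^q}\qquad(R\to\infty).
\]
Apply this for $q=1,p$ with $\phi=\Phi$ and $\phi=\|\hat f^e(T,\cdot)\|$. Note that $A\|\Phi\|_{L^1\cap L^p}\le C\eta n^{-5/6}$ and $A\le n^{-5/6}$. For $R$ large, \eqref{Pi} and Lemmas \ref{lem:block} and \ref{lem:YZ}(iv) give
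\begin{gather}
\|\CN_{[0,t]}W\|_{L^1\cap L^p}\le C\eta\big(1+n^{-2/3}\sqrt{1+t}\big)\qquad(t\ge0),\label{W1}\\
\|W(T)\|_{L^p_kL^2_v}\ge c\eta^2n^{1/6}-C\eta,\qquad\|W\|_\CZ\le C\eta.\label{W2}
\end{gather}
By Lemma \ref{lem:YZ}(iii) we may also take $R$ so large that the blocks $f_\lambda$ have disjoint initial supports and $\sum_{\lambda\ne\lambda'}\|\CB(f_\lambda,f_{\lambda'})\|_\CY\le\eta$. Since $W\in\CY$, the norm $\|\CN W\|_{L^p}$ is finite.

\medskip\noindent\textbf{Step 3: Infinitely many clusters.}
For $m\ge1$, let $W_m$ be a cluster with parameters $\eta_m=2^{-m}\epsilon$ and $n_m$, and let $T_m$ be its time $T$. Put $T_0=0$. Choose the increasing sequence $n_m$ inductively so that
\begin{equation}\label{choice}
n_m^{2/3}\ge\sqrt{1+T_{m-1}},\qquad c\eta_m^2n_m^{1/6}\ge m+\sum_{j<m}\|\CN W_j\|_{L^p},
\end{equation}
with $c$ as in \eqref{W2}. Then $T_m$ increases to infinity.

Translations in $x$ preserve all the norms above. We translate each $W_m$ so far from its predecessors that the initial supports of all blocks are disjoint and locally finite, and that
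\[
\sum_{\lambda\ne\lambda'}\|\CB(f_\lambda,f_{\lambda'})\|_\CY\le2\epsilon,
\]
where the sum now runs over the blocks of all clusters. This is possible by Lemma \ref{lem:YZ}(iii).

Let $V_N=\sum_{m\le N}W_m$, and let $H_N$ be the sum of $\CB(f_\lambda,f_{\lambda'})$ over ordered pairs of distinct blocks of $V_N$. Each block is a solution, so
\[
V_N=SV_N(0)+\CB(V_N,V_N)-H_N .
\]
Thus $V_N+g_N$ solves \eqref{BE} with datum $V_N(0)$ provided that
\[
g_N=H_N+2\CB(V_N,g_N)+\CB(g_N,g_N).
\]
We have $\|V_N\|_\CZ\le C\epsilon$ and $\|H_N\|_\CY\le2\epsilon$. By Lemma \ref{lem:YZ}(i) and (ii), contraction gives a solution with $\|g_N\|_\CY\le4\epsilon$. It depends in a Lipschitz way on $(V_N,H_N)\in\CZ\times\CY$. These pairs form a Cauchy sequence, so $g_N\to g$ in $\CY$.

By \eqref{W1}, the series $\sum W_m$ converges in the norm $\|\CN_{[0,t]}\cdot\|_{L^1\cap L^p}$ for every $t$. By \eqref{Bloc} we can pass to the limit in the equation, and
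\[
f=\sum_{m\ge1}W_m+g
\]
is a global solution. Its datum has norm at most $C\epsilon$ in $(L^1_k\cap L^p_k)L^2_v$, again by \eqref{W1}. Since the initial supports are disjoint, $F_0=\mu(v-u_0(x))$, where $u_0$ is the sum of the velocity fields of the blocks.

The $\CZ$ norm controls the $L^\infty_{t,x}L^2_v$ norm, which is therefore at most $C\epsilon$ for $f$ and for each $V_N+g_N$. Lemma \ref{lem:uniq} gives uniqueness. Lemma \ref{lem:pos}, applied to $V_N+g_N\in\CY$, gives $F\ge0$ in the limit. Finally, \eqref{W1}--\eqref{choice} yield
\begin{align*}
\|f(T_m)\|_{L^p_kL^2_v}&\ge\|W_m(T_m)\|_{L^p_kL^2_v}-\sum_{j<m}\|\CN W_j\|_{L^p}-C\sum_{j>m}\eta_j-C\|g\|_\CY\\
&\ge m-C\epsilon .\qedhere
\end{align*}
\end{proof}

\section{Appendix}

Here $f$ is a global solution with $\|f\|_{L^\infty_{t,x}L^2_v}\le\epsilon_*$, where $\epsilon_*$ is small and depends only on the kernel. Its Wiener norm may be large.

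\subsection{Uniqueness}

\begin{lemma}\label{lem:uniq}
Every global solution $\tilde f$ with the same datum coincides with $f$.
\end{lemma}

\begin{proof}
The difference $g=\tilde f-f$ solves the linearized equation with source $\Gamma(f,g)+\Gamma(g,\tilde f)$. Let $I$ be an interval of length at most $1$ at whose left endpoint $g$ vanishes. Put
\[
\psi(k)=\sup_I\|\hat g(k)\|+\|\hat g(k)\|_{L^2(I;D)},
\]
so that $\psi\in L^1$. By \eqref{linloc} and \eqref{tri0}, $\psi\le K*\psi$ with
\[
K=C\sup_I\|\hat f\|+C\|\hat{\tilde f}\|_{L^2(I;D)}\in L^1 .
\]
Split $K=K_1+K_2$ into non-negative parts with $\|K_1\|_{L^1}\le1/2$ and $K_2\in L^2$. Iterating gives $\psi\le\sum_{j\ge0}K_1^{*j}*K_2*\psi\in L^2$. We may therefore use Plancherel's theorem and apply \eqref{tri0} pointwise in $x$:
\[
\|\psi\|_{L^2}\le C\big(\epsilon_*+\|\tilde f\|_{L^2(I;L^\infty_xD)}\big)\|\psi\|_{L^2}.
\]
Any $[0,T]$ splits into finitely many intervals on which the coefficient is less than $1$. Hence $g=0$.
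\end{proof}

\subsection{Non-negativity}

We test with the negative part, in the spirit of \cite{AMUXY11} and \cite[Section 5.2]{DSU}.

\begin{lemma}\label{lem:pos}
If $F_0\ge0$ and $\CN_{[0,T]}f\in L^2$ for all $T$, then $F\ge0$.
\end{lemma}

\begin{proof}
Let $G=M+f$ and $G_\pm=\max\{\pm G,0\}$. Then $(\partial_t+v\cdot\nabla_x)G=\Gamma(G,G)$, and both $G_-$ and $|G_+-M|$ are at most $|f|$. Where $G<0$ we have $M\le|f|$. Also $|M'-M|\le Cd\min\{M,M'\}$ when $d\le1$. Hence, for $d\le1$,
\[
|G_-'-G_-|\le|f'-f|+Cd\,(|f|+|f'|).
\]
By \eqref{GSnorm}, $\|G_-\|_D\le C\|f\|_D$. So $G_-\in L^2((0,T)\times\R^3_x;D\cap L^2_v)$ is an admissible test function. After the usual regularization, $\frac12\frac d{dt}\|G_-\|_{L^2_{x,v}}^2$ equals the $x$-integral of
\[
-\la\Gamma(G_+,G_+),G_-\ra+\la\Gamma(M,G_-),G_-\ra+\la\Gamma(G_+-M,G_-),G_-\ra+\la\Gamma(G_-,G),G_-\ra .
\]
The first term is non-positive by \eqref{weak}, since $G_+G_-=0$. For the second, write $\Gamma(M,G_-)=-LG_--\Gamma(G_-,M)$. By \eqref{coer} and \eqref{tri0} it is at most $-c\|G_-\|_D^2+C\|G_-\|^2$. By \eqref{tri0}, the last two terms are at most
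\[
C\epsilon_*\|G_-\|_D^2+C(1+\|f\|_D)\|G_-\|\|G_-\|_D .
\]
Consequently
\[
\tfrac d{dt}\|G_-\|_{L^2_{x,v}}^2\le C\big(1+\|f\|^2_{L^\infty_xD}\big)\|G_-\|^2_{L^2_{x,v}} .
\]
The coefficient is locally integrable in time, and Gronwall's inequality gives $G_-=0$.
\end{proof}

It remains to prove $F\ge0$ in Theorem \ref{thm:exist} when $f_0\notin L^2_kL^2_v$. Let $f_{0,n}=e^{-|x|^2/n}f_0$, so that $\mu+Mf_{0,n}\ge0$. On the Fourier side this is a convolution with a Gaussian probability density. Hence $f_{0,n}\in L^2_kL^2_v$, $\|f_{0,n}\|_{X_kL^2_v}\le\epsilon_0$, and $f_{0,n}\to f_0$ in $L^1_kL^2_v$. By \eqref{Lp} and Lemma \ref{lem:pos}, the corresponding solutions satisfy $\mu+Mf_n\ge0$.

Define $\psi$ and $K$ as in the proof of Lemma \ref{lem:uniq}, for $g=f_n-f$ and $I=[j,j+1]$. Now $\psi\le C\|\hat g(j)\|+K*\psi$ with $\|K\|_{L^1}\le C\epsilon_0$, so $\|\psi\|_{L^1}\le C\|g(j)\|_{L^1_kL^2_v}$. By induction on $j$, $f_n(t)\to f(t)$ in $L^1_kL^2_v$ for every $t$. Therefore $F\ge0$.

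\end{document}
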